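\documentclass[aps,pre,reprint,amsmath,amssymb]{revtex4-1}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}

\begin{document}
\title{Exact trade-off between power, efficiency and dissipation for collective heat engines with neighborhood-dependent reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best possible performance of heat engines made of Glauber spins whose reservoirs and flip energies are set by their neighborhoods. For any topology, interaction and number of reservoirs, the power per spin, the efficiency and the dissipation are bounded by one explicit curve that depends only on the extreme temperatures. Every point of the curve is approached by autonomous engines, built from random codes, that use only two reservoirs. The optimum strictly exceeds that of optimally driven independent spins at every efficiency below Carnot. The gain in maximum power is always less than $58\%$, vanishes near equilibrium and tends to about $22\%$ for a very cold sink. In that limit an exactly solvable engine of four spins delivers $99\%$ of the optimum. On simple graphs, a rule based on the sum of the neighboring spins reaches the independent-spin limit at large degree if there are no triangles, whereas no such rule gives any power on the complete graph.
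\end{abstract}
\maketitle

\section{Introduction}

Stochastic thermodynamics assigns heat, work and entropy production to Markov processes obeying local detailed balance \cite{schnak,seifert}. One of its general lessons is that the power and the efficiency of a heat engine compete \cite{sst,ps}. The universal relations expressing this competition contain a kinetic prefactor or the power fluctuations, both of which depend on the engine. They do not say how much power a given number of units can deliver.

For a single two-level unit the answer is known: the best protocol is an infinitely fast Otto cycle \cite{erdman}. For many units, interactions have been found to help in critical engines \cite{campisi}, in steady-state machines \cite{vroylandt,filho} and in driven Ising models \cite{forao,oliveira}, and they can reduce the dissipation of slow processes \cite{rolandi}. A large many-body advantage exists if the whole system relaxes to its Gibbs state at a single rate, so that many units may change in one jump \cite{cavina}. To our knowledge, the optimum has not been found when each unit exchanges heat through its own flips at a bounded rate.

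Building on the thermodynamics of opinion models \cite{tome,hawthorne}, Fiore \cite{fiore} recently proposed engines of this last kind, in which the neighborhood of a spin selects its reservoir. That work gave a relation between power, efficiency and dissipation for two reservoirs. It also showed by simulation that a third reservoir can be tuned to improve the performance, and found little dependence on the topology. The heat fluxes were obtained numerically or in a pair approximation, for four and six neighbors.

Here we solve the optimization over all neighborhood-dependent rules. We derive a bound on the three quantities and prove that each of its points can be approached. This gives the exact size of the collective advantage and settles the role of intermediate reservoirs. The bound has the endoreversible form of Curzon and Ahlborn \cite{ca}, although no internal equilibrium is assumed. Its proof uses the balance of Shannon entropy between reservoirs, familiar from information thermodynamics \cite{leighton}. The optimal engines use the soft-covering property of random codes \cite{wyner,cuff}.

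Section~\ref{model} defines the engines and an auxiliary two-level function. Section~\ref{main} states and proves the results, and Sec.~\ref{concl} contains the conclusions.

\section{Model and Thermodynamics}\label{model}

Let $s=(s_1,\dots,s_N)$ with $s_i=\pm1$, and let $s^i$ be $s$ with spin $i$ reversed. Spin $i$ flips at the Glauber rate
\begin{equation}
w_i(s)=\alpha_i\,n\big(\beta_i\Delta_i(s)\big),\qquad n(u)=\frac{1}{1+e^{u}},
\label{rate}
\end{equation}
where $\Delta_i(s)=-\Delta_i(s^i)$ is the heat drawn from the reservoir and $k_B=1$. The choice of reservoir, which fixes $\beta_i$, and the constant $\alpha_i$ may depend in any way on $i$ and on the other spins, but not on $s_i$. We take $0<\alpha_i\le1$, which sets the unit of time. The heats are finite, so the nonequilibrium steady state (NESS) $P(s)$ is unique and positive. All temperatures lie between a cold value $T_c>0$ and a hot value $T_h>T_c$, and $\eta_c=1-T_c/T_h$. As in Ref.~\cite{fiore}, the $\Delta_i$ need not derive from a single energy function, and the mismatch is the work source.

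We call a pair $e=\{s,s^i\}$ a \emph{link}. Orienting it from $s$ to $s^i$, we define
\begin{equation}
m_e=P(s)+P(s^i),\quad x_e=\ln\frac{P(s)}{P(s^i)},\quad y_e=\beta_i\Delta_i(s).
\end{equation}
Its probability current is
\begin{align}
I_e&=w_i(s)P(s)-w_i(s^i)P(s^i)\nonumber\\
&=\alpha_i\,m_e\,[\,n(y_e)-n(x_e)\,].
\label{current}
\end{align}
The products $I_ex_e$ and $I_ey_e$ do not depend on the orientation. Normalization and the stationarity of the Shannon entropy give
\begin{equation}
\sum_e m_e=N,\qquad \sum_e I_ex_e=0.
\label{rules}
\end{equation}

Per spin, the heat flux from reservoir $\nu$, the output power and the entropy production are
\begin{equation}
\Phi_\nu=\frac{T_\nu}{N}\sum_{e\in\nu}I_ey_e,\quad
\W=\sum_\nu\Phi_\nu,\quad
\sigma=-\sum_\nu\frac{\Phi_\nu}{T_\nu}.
\label{thermo}
\end{equation}
Equations~(\ref{current}) and (\ref{rules}) imply $\sigma\ge0$. An engine has $\W>0$, which corresponds to $\mathcal P<0$ in Ref.~\cite{fiore}. Its efficiency is $\eta=\W/Q$, where $Q$ is the sum of the positive $\Phi_\nu$. With two reservoirs at $T_h$ and $T_c$, Eq.~(\ref{thermo}) gives
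\begin{equation}
T_c\,\sigma=\eta_c\Phi_h-\W.
\label{identity}
\end{equation}
An engine therefore has $Q=\Phi_h$ and $T_c\sigma=\W(\eta_c/\eta-1)$.

{\it Vote engines---} In Ref.~\cite{fiore} the spins sit on a graph and $\ell=\sum_jA_{ij}s_j$, where $A_{ij}$ is the number of bonds between $i$ and $j$. The reservoir and $\alpha_i$ depend only on $|\ell|$, and
\begin{equation}
\Delta_i=s_i\left(2J_{|\ell|}\,\ell+2H_{|\ell|}+F_{|\ell|}\,{\rm sgn}\,\ell\right).
\label{vote}
\end{equation}
We call these \emph{vote engines}. The graphs of Ref.~\cite{fiore} are simple, $A_{ij}\in\{0,1\}$, and we shall say when multiple bonds are used.

For four neighbors and $H=F=0$ one has $\Phi_4=J_4\phi_4$ and $\Phi_2=-J_2\phi_4$ with a common flux $\phi_4$. Hence $\sigma=(\beta_2J_2-\beta_4J_4)\phi_4$. The couplings are missing from the expression for $\sigma$ behind the two-reservoir relation of Ref.~\cite{fiore}, and restoring them gives Eq.~(\ref{identity}). Increasing $J_4$ at fixed rates amounts to raising $T_4$, so we always compare engines at fixed $T_h$ and $T_c$.

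{\it A two-level function---} For $T,T'>0$ let
\begin{equation}
G(T,T')=\max_{x,y}\,[\,n(y)-n(x)\,]\,(Ty-T'x).
\label{G}
\end{equation}
This maximization also arises for a single-level quantum dot \cite{elb}. We derive the properties that we need.

Exchanging $x$ and $y$ shows that $G$ is symmetric, and clearly $G(T,T)=0$. Let $T>T'$. Since the expression is even under $(x,y)\to(-x,-y)$, we may take $x>y$. It is then positive exactly when $0<y<x<Ty/T'$, where it is at most $Tyn(y)$. The maximum is therefore positive and attained. With $v=-n'=n(1-n)$, the stationarity conditions read
\begin{equation}
\frac{v(x)}{v(y)}=\frac{T'}{T},\qquad \gamma(x)=\gamma(y),
\label{crit}
\end{equation}
where $\gamma(u)=uv(u)-n(u)$.

We have $\gamma'=v\,[2-u\tanh(u/2)]$. Thus $\gamma$ rises from $-1/2$ to a maximum at $u_0\approx2.399$, the root of $u\tanh(u/2)=2$, and then falls to zero. The second condition in Eq.~(\ref{crit}) forces
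\begin{equation}
0<y<u_0<x
\label{order}
\end{equation}
and makes $y$ a continuous decreasing function of $x$. Along this branch $v(x)/v(y)$ decreases strictly from $1$ to $0$. The positive maximizer is thus unique and continuous in $T'/T$, and it tends to $(u_0,u_0)$ as $T'/T\to1$.

As a maximum of linear functions, $G$ is convex. Since it vanishes only for $T'=T$, it increases strictly as $T'$ moves away from $T$. There is therefore a unique $T_*\in(T_c,T_h)$ such that
\begin{equation}
G(T_h,T_*)=G(T_*,T_c)\equiv\Pi(T_h,T_c),
\label{Pi}
\end{equation}
and $T_*$ depends continuously on $T_h$ and $T_c$.

Finally, let $c_0=\max u^2v(u)=u_0^2v(u_0)\approx0.4392$ and $c_1=\max un(u)\approx0.2785$. Then
\begin{equation}
c_1\le\frac{G(T,T')}{(\sqrt T-\sqrt{T'})^2}\le c_0 .
\label{sandwich}
\end{equation}
To see this, note that for $0<y<x$
\[
(Ty-T'x)\left(\frac1y-\frac1x\right)\le(\sqrt T-\sqrt{T'})^2,
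\]
with equality at $x/y=\sqrt{T/T'}$. By Cauchy's mean value theorem, $[n(y)-n(x)]/(1/y-1/x)=u^2v(u)$ for some $u\in(y,x)$, which gives the upper bound. For the lower bound take $x/y=\sqrt{T/T'}$ and $yn(y)=c_1$, and use $n(x)\le c_1/x$. Taking $y=u_0$ instead shows that the ratio tends to $c_0$ as $T'\to T$. It tends to $c_1$ as $T'\to0$, because $G\le c_1T$.

\section{Main results}\label{main}

{\it The optimal trade-off---} For $0\le\lambda<\eta_c$ put $T_\lambda=(1-\lambda)T_h$ and $\Pi_\lambda=\Pi(T_\lambda,T_c)$. Let $T_*$ now be the solution of Eq.~(\ref{Pi}) for the pair $(T_\lambda,T_c)$. The positive maximizers of its two sides define $x_h,y_h,x_c,y_c$ through
\begin{align}
\Pi_\lambda&=j_h(T_\lambda y_h-T_*x_h),& j_h&=n(y_h)-n(x_h),\nonumber\\
\Pi_\lambda&=j_c(T_*x_c-T_cy_c),& j_c&=n(x_c)-n(y_c).
\label{points}
\end{align}
By Eq.~(\ref{order}), $y_h<u_0<x_h$ and $x_c<u_0<y_c$, so $j_h,j_c>0$. Fix $\theta\in(0,1)$ by
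\begin{equation}
\theta j_hx_h=(1-\theta)j_cx_c,
\label{theta}
\end{equation}
and set
\begin{align}
Q_\lambda&=\theta T_hj_hy_h,&
\W_\lambda&=Q_\lambda-(1-\theta)T_cj_cy_c,\nonumber\\
\eta_\lambda&=\W_\lambda/Q_\lambda,&
\sigma_\lambda&=(\eta_cQ_\lambda-\W_\lambda)/T_c .
\label{curve}
\end{align}
Equations~(\ref{points}) and (\ref{theta}) give $\W_\lambda-\lambda Q_\lambda=\Pi_\lambda$. The curve (\ref{curve}) is continuous and starts at $\W_0=\Pi(T_h,T_c)$. As $\lambda\to\eta_c$ it ends at zero power and Carnot efficiency, since $j_h\to0$ and $\lambda<\eta_\lambda<\eta_c$. We prove three statements.

(i) \emph{Every engine of the form (\ref{rate}), with any $N$ and any number of reservoirs, obeys}
\begin{align}
\W\left(1-\frac{\lambda}{\eta}\right)&\le\Pi_\lambda,\label{A}\\
(\eta_c-\lambda)\W-\lambda T_c\sigma&\le\eta_c\Pi_\lambda\label{B}
\end{align}
\emph{for all $0\le\lambda<\eta_c$.}

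(ii) \emph{Each triple $(\W_\lambda,\eta_\lambda,\sigma_\lambda)$ is the $N\to\infty$ limit of autonomous, up-down symmetric engines with two reservoirs. They can be chosen to be vote engines with $H=F=0$ on graphs with multiple bonds.}

(iii) \emph{Independent spins with efficiency at least $\eta_\lambda$ deliver at most $r_\lambda\W_\lambda$, however they are driven, where $r_\lambda=G(T_\lambda,T_c)/(4\Pi_\lambda)<1$.}

Both (\ref{A}) and (\ref{B}) are equalities at $(\W_\lambda,\eta_\lambda,\sigma_\lambda)$. Hence no engine exceeds the power $\W_0$, and for $\lambda>0$ an engine with $\W\ge\W_\lambda$ has $\eta\le\eta_\lambda$ and $\sigma\ge\sigma_\lambda$. Together with (ii), this shows that Eq.~(\ref{curve}) is the exact optimal compromise between the three quantities.

{\it Two thermal reservoirs---} We first prove (i) for two reservoirs at $T_h$ and $T_c$. Let $\tilde T_e=T_\lambda$ on hot links and $\tilde T_e=T_c$ on cold links. Subtracting $T_*\sum_eI_ex_e=0$ from the weighted sum of the heats, we obtain
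\begin{align}
N(\W-\lambda\Phi_h)&=\sum_eI_e\,(\tilde T_ey_e-T_*x_e)\nonumber\\
&\le\sum_em_e\,G(\tilde T_e,T_*)=N\Pi_\lambda .
\label{proof}
\end{align}
Here we used Eq.~(\ref{current}), $\alpha_i\le1$, the symmetry of $G$ and Eq.~(\ref{rules}). Substituting $\Phi_h=\W/\eta$ gives Eq.~(\ref{A}). Eliminating $\Phi_h$ with Eq.~(\ref{identity}) gives Eq.~(\ref{B}).

{\it Three or more thermal reservoirs---} Given any engine, keep all of its rates. Replace every reservoir with $\Phi_\nu>0$ by the hot one and all others by the cold one, rescaling $\Delta_i$ so that $y_e$ is unchanged. The NESS and $\sigma$ do not change.

Let $S=\sum_{\Phi_\nu>0}\Phi_\nu/T_\nu$. The original engine absorbs at most $T_hS$ and releases at least $T_c(S+\sigma)$, while the new one absorbs and releases exactly these amounts. The new engine thus has at least the same power and efficiency, at equal dissipation. Equations~(\ref{A}) and (\ref{B}) carry over to the original engine, which proves (i). In particular, the best temperature for an intermediate reservoir is always one of the two extremes.

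The bounds also hold under periodic driving, since the second rule in Eq.~(\ref{rules}) remains true after averaging over a period.

{\it Engines that reach the bound---} We now prove (ii). To saturate Eq.~(\ref{proof}), almost all hot links should operate at $(x_h,y_h)$ and almost all cold links at $(x_c,y_c)$. Since $x_h>x_c$, Eq.~(\ref{theta}) then requires more net relaxations than net excitations. This is impossible if each spin has a fixed excited state. We therefore define excitations relative to a template, which changes as the system moves through a random code. The construction has four steps, and $N$ is large throughout.

\emph{Step 1: rates from currents.} Take unnormalized weights $P(s)>0$ and a divergence-free current $I$ such that, on every link oriented from $s$ to $s^i$,
\begin{equation}
-\kappa P(s^i)\le I_e\le\kappa P(s)
\label{cone}
\end{equation}
for a constant $\kappa<1$. Define $w_i(s)=[P(s^i)+I_e]/m_e$. Then $0<w_i<1$ and $w_i(s)+w_i(s^i)=1$, so the rates have the form (\ref{rate}) with $\alpha_i=1$ and
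\[
y_e=\ln\frac{P(s)-I_e}{P(s^i)+I_e}.
\]
They generate the current $I$, so their NESS is $P/Z$ with $Z=\sum_sP(s)$. The numerator and the denominator above both lie between $(1-\kappa)|I_e|$ and $m_e$. Hence
\begin{equation}
|I_ey_e|\le|I_e|\ln\frac{m_e}{(1-\kappa)|I_e|}\le\frac{m_e}{1-\kappa}.
\label{heatbound}
\end{equation}
Condition (\ref{cone}) is preserved when pairs $(P,I)$ are added.

\emph{Step 2: one template.} Attach $N_h=\lfloor\theta N\rfloor$ spins to the hot reservoir and the other $N_c$ to the cold one. Given a template $z\in\{\pm1\}^N$, a configuration has \emph{type} $(a,b)$ if it differs from $z$ at $a$ hot sites and $b$ cold sites. There are $\Omega(a,b)=\binom{N_h}{a}\binom{N_c}{b}$ such configurations. Put $a_0=\lfloor N_hn(x_h)\rfloor$, $b_0=\lfloor N_cn(x_c)\rfloor$, $q=1/\Omega(a_0,b_0)$ and
\[
\E=x_h(a-a_0)+x_c(b-b_0).
\]
With $K=9\ln N$, $M=N^{1/6}$ and $L=\lfloor N^{1/3}\rfloor$, define the window of types
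\[
D=\{(a,b):\ 0\le a-a_0\le L,\ -M\le\E\le K\}.
\]
It has $|D|\simeq LM/x_c<N$ elements, all within a distance $O(L)$ of $(a_0,b_0)$. In this range, raising $a$ or $b$ by one multiplies $\Omega$ by $e^{x_h}$ or $e^{x_c}$, up to a factor $1+O(L/N)$. Therefore, uniformly in $D$,
\begin{equation}
\ln[q\,\Omega(a,b)]=\E+o(1).
\label{volume}
\end{equation}

Introduce the stream function
\[
\psi=\frac{N\theta j_h}{x_c}\Big[\min\{\E+M,\,x_h(a-a_0),\,x_h(a_0+L-a)\}\Big]_+,
\]
where $[u]_+=\max(u,0)$. Assign to the steps from $(a,b)$ to $(a+1,b)$ and to $(a,b+1)$ the currents
\begin{align*}
C_h&=\psi(a,b)-\psi(a,b-1),\\
C_c&=\psi(a-1,b)-\psi(a,b),
\end{align*}
respectively. They are divergence free on $\mathbb Z^2$, and by Eq.~(\ref{theta})
\begin{equation}
0\le C_h\le N\theta j_h,\qquad |C_c|\le N(1-\theta)j_c .
\label{Cbound}
\end{equation}
No current crosses the sides or the bottom of $D$. We keep only the steps with both ends in $D$. The resulting divergence $d(a,b)$ vanishes unless $\E>K-x_h$, and it satisfies $|d|\le4N$ and $\sum_Dd=0$.

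Call a type \emph{bulk} if $K-M\le\E\le-K$ and $2M/x_h\le a-a_0\le L-2M/x_h$. Bulk types make up a fraction $1-o(1)$ of $D$. Around them the minimum in $\psi$ is its first entry and is positive, so steps between bulk types carry
\begin{equation}
C_h=N\theta j_h,\qquad C_c=-N(1-\theta)j_c .
\label{Cbulk}
\end{equation}

Set $P^z(s)=1/\Omega(a,b)$ if the type of $s$ lies in $D$, and $P^z(s)=0$ otherwise. Define $I^z$ by sharing the current of each step equally among its links. The divergence of $I^z$ at $s$ is then $d(a,b)/\Omega(a,b)$. A hot step inside $D$ consists of $\Omega(a,b)(N_h-a)=\Omega(a+1,b)(a+1)$ links, on each of which
\begin{equation}
P^z(s):P^z(s^i):I^z_e=(N_h-a):(a+1):C_h .
\label{ratio}
\end{equation}
Their weights $m^z_e=P^z(s)+P^z(s^i)$ add up to $N_h+1$. The same holds for cold steps, with $N_c,b,C_c$ in place of $N_h,a,C_h$.

Uniformly in $D$ we have $a/N_h\to n(x_h)$ and $b/N_c\to n(x_c)$. Moreover, $j_h<1-n(x_h)$ and $j_c<n(x_c)<1/2$. Equations~(\ref{Cbound}) and (\ref{ratio}) therefore give Eq.~(\ref{cone}) for $(P^z,I^z)$, with $\kappa<1$ independent of $N$.

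\emph{Step 3: many templates.} Form a code $\Z$ by including each pair $\{z,-z\}$ independently with probability $q$. Because $n(x_h),n(x_c)<1/2$, the mean size $q2^N$ grows exponentially, and $|\Z|=[1+o(1)]q2^N$ with probability tending to one. For the same reason, $z$ and $-z$ never give weight to the same link. The templates that can contribute to a given link are thus chosen independently.

Let $X_\tau(s)$ count the templates in $\Z$ for which $s$ has type $\tau\in D$. It is binomial with mean $q\Omega(\tau)$. Since $\sum_Dd=0$, the divergence of $\sum_{z\in\Z}I^z$ is
\[
g(s)=q\sum_{\tau\in D}d(\tau)\left[\frac{X_\tau(s)}{q\Omega(\tau)}-1\right].
\]
Whenever $d(\tau)\neq0$, Eq.~(\ref{volume}) gives $q\Omega(\tau)\ge N^8$. By the Chernoff bound, the bracket then exceeds $N^{-3}$ in modulus with probability at most $2e^{-N^2/3}$. A union bound over fewer than $N2^N$ pairs $(s,\tau)$ shows that, with probability tending to one, $|g(s)|\le4q/N$ for all $s$.

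This remainder can be cancelled exactly. Let $g_i$ be the uniform average of $g$ over the first $i$ spins, so that $g_0=g$ and $g_N=0$. On the link from $s$ to $s^i$ put
\[
I^0_e=\tfrac12\,[\,g_{i-1}(s^i)-g_{i-1}(s)\,].
\]
This current has divergence $\sum_i(g_i-g_{i-1})=-g$, and $|I^0_e|\le4q/N$. It satisfies Eq.~(\ref{cone}) with the uniform weight $q$. Hence
\begin{equation}
P=q+\sum_{z\in\Z}P^z,\qquad I=I^0+\sum_{z\in\Z}I^z
\label{engine}
\end{equation}
meet all requirements of Step 1. They are invariant under $s\to-s$, and $Z=q2^N+|\Z||D|=[1+o(1)]\,|\Z||D|$.

\emph{Step 4: heat fluxes.} A bulk link of $z$ is a link joining two of its bulk types. By Eq.~(\ref{volume}) it has $m^z_e\ge qN^8$. Given $z\in\Z$, the uniform term and the other templates add to $m_e$ a weight of mean at most $2q(1+|D|)\le2qN$. Call the link \emph{clean} if this added weight is at most $m_e^z/N$. By Markov's inequality, it fails to be clean with probability at most $2N^{-6}$.

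The sum of $m_e^z$ over all $z\in\Z$ and their unclean bulk links thus has mean at most $2N^{-6}q2^NN|D|$. By Markov's inequality again, it is $o(NZ)$ with probability tending to one. We fix a code that has this property and those of Step 3.

The bulk links of each template have total weight $[1-o(1)]N|D|$, and a link is clean for at most one template. Clean links therefore carry a fraction $1-o(1)$ of $\sum_em_e=NZ$. Since all hot links together weigh $N_hZ$, the clean hot links carry a fraction $\theta+o(1)$ and the clean cold links a fraction $1-\theta+o(1)$.

On a clean link, the other terms of Eq.~(\ref{engine}) change $P(s)$, $P(s^i)$ and $I_e$ by at most $m^z_e/N$. Orient the link away from its template. Equations~(\ref{Cbulk}) and (\ref{ratio}) then give, uniformly,
\begin{align*}
I_e/m_e&\to j_h,& w_i&\to n(x_h)+j_h=n(y_h)&&\text{(hot)},\\
I_e/m_e&\to-j_c,& w_i&\to n(x_c)-j_c=n(y_c)&&\text{(cold)}.
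\end{align*}
By Eq.~(\ref{heatbound}), the remaining links contribute $o(1)$ to the heat fluxes per spin. Consequently
\[
\Phi_h\to\theta T_hj_hy_h,\qquad \Phi_c\to-(1-\theta)T_cj_cy_c,
\]
which yields Eq.~(\ref{curve}).

It remains to write this engine as a vote engine. Join every pair of spins by $A_{ij}$ bonds, using a different power of $3$ for each pair. Balanced ternary expansions are unique, so $\ell$ is nonzero and determines both $i$ and all other spins. By the up-down symmetry, the reservoir is a function of $|\ell|$ and $s_i\Delta_i$ is an odd function of $\ell$. This is Eq.~(\ref{vote}) with $H=F=0$ and couplings of either sign, which completes the proof of (ii). Disjoint copies of one such engine give arbitrarily large systems with bounded neighborhoods, at any prescribed accuracy.

{\it Comparison with independent units---} Erdman {\it et al.} \cite{erdman} considered a two-level system with an arbitrary periodic gap, coupled to one of two baths at a time. For unit relaxation rates, their result states that the supremum of the mean power is $G(T_h,T_c)/4$. Multiplying the gap by $1-\lambda$ during the hot contacts, at fixed rates, turns it into
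\begin{equation}
\W-\lambda\Phi_h\le\tfrac14G(T_\lambda,T_c).
\label{otto}
\end{equation}
This bound also holds per spin for any set of independent spins. If $\eta\ge\eta_\lambda$, it gives $\W\le r_\lambda\W_\lambda$, because $\Pi_\lambda=\W_\lambda(1-\lambda/\eta_\lambda)$.

To show that $r_\lambda<1$, write $G(T_\lambda,T_c)=[n(y_1)-n(y_2)](T_\lambda y_1-T_cy_2)$ with $0<y_1<y_2$. Let $n(\bar x)$ be the mean of $n(y_1)$ and $n(y_2)$. Then
\begin{align*}
\tfrac14G(T_\lambda,T_c)={}&\tfrac12[n(y_1)-n(\bar x)](T_\lambda y_1-T_*\bar x)\\
&+\tfrac12[n(\bar x)-n(y_2)](T_*\bar x-T_cy_2).
\end{align*}
Each term is at most $\Pi_\lambda/2$. Equality in the first requires $\bar x=x_h>u_0$, and equality in the second requires $\bar x=x_c<u_0$. These cannot both hold, which proves (iii). The advantage thus has a simple origin. The two reservoirs work best at different populations, and only correlated spins can offer both.

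The advantage is also limited. By monotonicity, $\Pi$ is at most the larger of $G(T_h,T)$ and $G(T,T_c)$ for any intermediate $T$. Choosing $2\sqrt T=\sqrt{T_h}+\sqrt{T_c}$ in Eq.~(\ref{sandwich}) gives the closed form
\begin{equation}
\W\le\Pi(T_h,T_c)\le\frac{c_0}{4}\left(\sqrt{T_h}-\sqrt{T_c}\right)^2 .
\label{closed}
\end{equation}
The constant $c_0$ is the peak heat capacity of one spin. Heat capacity plays a similar role in slowly driven engines \cite{abiuso}.

Equations~(\ref{sandwich}) and (\ref{closed}) show that the gain in maximum power obeys
\begin{equation}
1<\frac{4\Pi(T_h,T_c)}{G(T_h,T_c)}\le\frac{c_0}{c_1}<1.58,
\label{gain}
\end{equation}
and that it tends to one as $T_c\to T_h$. As $T_c/T_h\to0$, Eq.~(\ref{Pi}) becomes $G(T_h,T_*)=c_1T_*$. Its solution has $(x_h,y_h)\approx(3.24,1.83)$ and $T_*\approx0.3045\,T_h$. The optimum is then $0.0848\,T_h$, against $c_1T_h/4\approx0.0696\,T_h$ for independent spins, a gain of about $22\%$.

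{\it A four-spin engine---} In this last limit a very small vote engine is almost optimal. Join $s_1,s_2,s_3$ pairwise by double bonds, and join $s_0$ to each of them by a single bond. Then $|\ell|\in\{1,3,5\}$. Assign $|\ell|=5$ to the hot reservoir and the other two values to the cold one. Take $\alpha_i=1$, $H=F=0$ and $J_1=-3J_3$, and write $p=n(10J_5/T_h)$ and $\epsilon=n(6J_3/T_c)$.

The configurations fall into four classes: all spins agree (0), only $s_0$ disagrees (1), two spins oppose two (2), or only one of $s_1,s_2,s_3$ disagrees (3). The classes form a Markov cycle with rates
\begin{align*}
0\to1&:\ \epsilon, & 1\to0&:\ 1-\epsilon,\\
1\to2&:\ 3\epsilon, & 2\to1&:\ 1-\epsilon,\\
2\to3&:\ 3\epsilon, & 3\to2&:\ 3(1-\epsilon),\\
0\to3&:\ 3p, & 3\to0&:\ 1-p .
\end{align*}
Only the last pair is hot. Choose $7p+3\epsilon=1$ with $0<\epsilon<1/4$. The class probabilities $(9,3,3,1)/16$ then give the same current $3(1-4\epsilon)/16$ on each step of $0\to3\to2\to1\to0$, so they are stationary. One hot excitation feeds three cold relaxations, and the power per spin is
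\begin{equation}
\W=\frac{3(1-4\epsilon)}{64}\left[T_h\ln\frac{6+3\epsilon}{1-3\epsilon}-3T_c\ln\frac{1-\epsilon}{\epsilon}\right].
\end{equation}
For $\epsilon=T_c/T_h\to0$ this tends to $\frac{3}{64}T_h\ln6\approx0.0840\,T_h$. That is $99\%$ of the optimum over all $N$, and more than $20\%$ above any protocol for independent spins.

{\it Simple graphs and the role of topology---} On the complete simple graph, every vote engine has zero power. Indeed, the number of up spins is a birth-death process and carries no stationary current. By permutation symmetry, no link carries a current either.

In contrast, vote engines reach the power $G(T_h,T_c)/4$ on any sequence of triangle-free regular graphs of even degree $k\to\infty$. The idea is to let the neighborhood perform the fast switching of an Otto cycle (for another study of autonomous switching, see Ref.~\cite{deng}).

Let $V_i$ be the set of neighbors of $i$. The parity $\chi_i=\prod_{j\in V_i}s_j=(-1)^{(k-\ell)/2}$ is a function of $|\ell|$. Set $\alpha_i=1$ and $J=F=0$. If $\chi_i=1$, use the hot reservoir with $2H=T_hy_1$. Otherwise use the cold one with $2H=T_cy_2$. Then
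\[
w_i=\tfrac12[1-s_i(\mu+\delta\chi_i)],
\]
where $\mu+\delta=\tanh(y_1/2)$, $\mu-\delta=\tanh(y_2/2)$ and $\rho\equiv|\mu|+|\delta|<1$. For a nonempty set $B$ of sites, stationarity of $s_B=\prod_{j\in B}s_j$ gives
\begin{equation}
\langle s_B\rangle=\frac1{|B|}\sum_{j\in B}\left[\mu\langle s_{B\setminus\{j\}}\rangle+\delta\langle s_{B_j}\rangle\right],
\label{hier}
\end{equation}
where $B_j=(B\setminus\{j\})\triangle V_j$ and $\triangle$ is the symmetric difference.

For an integer $1\le t<k$, at most $t$ sites $j\in B$ have $|B_j|<t$. To see this, note that any such site has $|B\triangle V_j|\le t$. If two of them, $j$ and $j'$, were adjacent, the absence of triangles would give $2k=|V_j\triangle V_{j'}|\le2t$, a contradiction. Fixing one such $j$, all of them therefore lie in $B\setminus V_j$, which has at most $t$ elements.

Let $\zeta(t)=\max_{|B|\ge t}|\langle s_B\rangle|$. Equation~(\ref{hier}) now gives $\zeta(t')\le\rho\,\zeta(t)+t/t'$ for $t<t'\le k$. Iterating along $1,R,\dots,R^r\le k$, with an integer $R\ge2$, yields
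\[
\zeta(k)\le\rho^{\,r}+\frac{1}{R(1-\rho)} .
\]
Since $R$ and $r$ can both grow with $k$, we have $\zeta(k)\to0$. Thus $\langle\chi_i\rangle$ and $\langle s_i\chi_i\rangle$ tend to zero and $\langle s_i\rangle\to\mu$, uniformly in $i$. The hot flux becomes
\begin{align*}
\Phi_h&=\frac{T_hy_1}{4N}\sum_i\langle(1+\chi_i)(s_i-\mu-\delta)\rangle\\
&\to\tfrac14T_hy_1[n(y_1)-n(y_2)],
\end{align*}
and likewise $\Phi_c\to-\tfrac14T_cy_2[n(y_1)-n(y_2)]$. Maximizing over $y_1$ and $y_2$ gives $G(T_h,T_c)/4$.

The best power of vote engines on simple graphs therefore lies between $G/4$ and $\Pi$. By Eq.~(\ref{gain}), the bound $\Pi$ is tight for them within a factor $1.58$ at all temperatures, and asymptotically exact near equilibrium.

\section{Conclusions}\label{concl}

The optimal compromise between power, efficiency and dissipation for Glauber spins with neighborhood-dependent reservoirs is the curve (\ref{curve}). It is approached with two reservoirs and without time-dependent driving, and neither further reservoirs nor periodic driving can surpass it. Interactions give a strict but bounded advantage over independent units, and four spins realize nearly all of it when the sink is very cold. The topology can decide whether an engine works at all.

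The results assume single flips with bounded relaxation rates. They do not cover collective jumps \cite{cavina} or unbounded Arrhenius rates \cite{oliveira}. The engines that attain the whole curve are large and irregular, and in the vote form they need multiple bonds. Whether vote engines on simple graphs can exceed $G/4$, and how close they can come to $\Pi$ far from equilibrium, remains open.

\end{document}
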